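\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\inte}{int}

\title{Whitney-flips for graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whitney showed that a single operation accounts for all the embeddings of a $2$-connected graph in the sphere.
The Flexibility Problem asks for the corresponding operations in other surfaces, and an answer has been known only for the projective plane.
We prove that finitely many operations suffice in every surface, with no hypothesis on the face-width or on higher connectivity.
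More precisely, any two cellular embeddings of a graph in a surface of Euler genus $g$ are joined by a sequence of cellular embeddings in that surface, each obtained from the previous one by changing $O(g+1)$ corners of faces.
The linear dependence on $g$ is best possible.
If the intermediate embeddings need not be cellular, then all steps but one can be chosen to have size bounded by an absolute constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our terminology for embedded graphs is that of Mohar and Thomassen~\cite{MT}.
Graphs are finite and connected and have at least one edge; loops and parallel edges are permitted.
A {\em surface} is a compact connected $2$-manifold $S$ without boundary, and its {\em Euler genus} is $2-\chi(S)$.
All maps and subspaces are piecewise linear.
An embedding is {\em cellular} if every face is an open disc.
Two embeddings $\varphi,\varphi'$ of a graph in $S$ are {\em equivalent} if $\varphi'=h\circ\varphi$ for some homeomorphism $h$ of $S$.

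Let a graph be embedded in $S$, and consider a closed disc whose boundary meets the graph in exactly two points, both of them vertices.
A {\em Whitney-flip} reflects the contents of the disc, keeping these two vertices fixed.
In the sphere nothing else is needed.

\begin{theorem}[Whitney \cite{Whitney}; see \cite{MT}]\label{thm:whitney}
Any two embeddings of a loopless $2$-connected graph in the sphere are related, up to equivalence, by a sequence of Whitney-flips.
\end{theorem}

This fails in other surfaces.
Draw two disjoint non-contractible $n$-cycles on the torus and join corresponding vertices by $n$ rungs, each placed in either of the two annuli.
The graph is $3$-connected, so Whitney-flips are of no use, and yet it has exponentially many inequivalent cellular embeddings.
Such examples lead to the following question; see the introduction of~\cite{Enami} for its history.

\medskip
\noindent
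\textbf{Flexibility Problem:} Which operations relate the cellular embeddings of a graph in a given surface?
\medskip

For the projective plane a short list of operations was found by Mohar, Robertson and Vitray~\cite{MRV} for planar graphs, and by Maharry, Robertson, Sivaraman and Slilaty~\cite{MRSS} for non-planar graphs.
For the remaining surfaces, the results we know of restrict either the embedding or the graph.
A $3$-connected graph embedded with large face-width has no other embedding in the same surface~\cite{RV,Mohar95,ST}, and on the torus face-width four is enough, apart from known exceptions~\cite{RZZ}.
Mohar and Robertson bounded, in terms of the surface, the number of embeddings of face-width at least three of a $3$-connected graph~\cite{MR01}.
They also studied the structure of non-spherical embeddings of planar graphs~\cite{MR96}.
Enami~\cite{Enami} classified the embeddings of $3$-connected cubic planar graphs in the projective plane, the torus and the Klein bottle, and Wei{\ss} and Niemeyer~\cite{WN} determined which of these are strong.

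We show that in every surface the Flexibility Problem is answered by a finite list of operations.
Informally, a {\em $k$-flip} cuts an embedding at no more than $k$ corners of faces and reassembles the pieces into an embedding of the same graph.
A Whitney-flip is a $4$-flip.
We prove that in a surface of Euler genus $g$ the $k$-flips with $k=O(g+1)$ relate all the cellular embeddings of every graph (Theorem~\ref{thm:cellular}), and that no sublinear bound would do (Proposition~\ref{pr:lower}).
Our list is specified by this bound on the size; we do not enumerate it or optimize the constants.
For the sphere and the projective plane the earlier lists are much shorter.

An analogous problem arises in the work of Guenin, Pivotto and Wollan~\cite{GPW} on pairs of signed graphs with the same even cycles.
The two subjects are related by a well-known observation.
If $G$ is cellularly embedded in the projective plane, then the cuts of $G$ are the even cycles of the dual graph, signed by the edges of a one-sided cycle of $G$.
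Hence two such embeddings give two representations of one even cycle matroid.
In~\cite{GPW} a pair of representations is recorded in a single template, and pieces on which the two agree are reduced away.
The pair is then explained by splitting a few special vertices in two different ways, and the flips that avoid those vertices are treated separately from the flips centered at them.
Our argument for pairs of embeddings has some similar features, including a set of special vertices whose size is controlled by Euler's formula.
No theorem of~\cite{GPW} is needed.
Treating parts of an embedded graph as rigid patches is also a feature of~\cite{MRV,MR96,MRSS}.

Section~\ref{sec:prelim} defines flips and templates, and Section~\ref{sec:statements} states the results.
Section~\ref{sec:curves} collects two facts about curves in a surface.
The two theorems are proved in Sections~\ref{sec:local} and~\ref{sec:cellular}.

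\section{Preliminaries}\label{sec:prelim}

Here we encode an embedding by its corners, in the manner of the flag description of maps~\cite{Lins}.
For the sake of induction we do this for objects somewhat more general than graphs.

\subsection{Plates and schemes}

Take finitely many disjoint compact connected $2$-manifolds with non-empty boundary, called {\em plates}.
Choose finitely many boundary points, called {\em pins}, with at least one on each boundary circle.
Partition the pins into classes and identify each class to a point, called a {\em joint}.
If the resulting space $D$ is connected, we call it a {\em complex}.
The {\em degree} of a plate or of a joint is its number of pins.
Near a pin the plate is a {\em wedge}, and the two sides of this wedge are the {\em flags} of the pin.

Let $D$ have $m$ pins and be embedded in a surface.
The wedges at each joint appear in a cyclic order, separated by {\em gaps}.
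The unordered pair of flags bounding a gap is a {\em corner}, and the set $c$ of all $m$ corners is the {\em scheme} of the embedding.
Every way of arranging the wedges cyclically at each joint, with either side of each wedge coming first, occurs in some embedding.

A regular neighborhood of $D$ is determined by $c$.
Capping its boundary circles with discs gives a surface $S(c)$ containing $D$, whose Euler genus we denote by $g(c)$.
The {\em faces} of $c$ are the components of $S(c)-D$; they are open discs.
The {\em length} of a face is its number of corners, and the face is {\em simple} if these are at distinct joints.
The closure of a simple face is a closed disc.
The boundaries of two distinct faces can meet only in joints.

We say that $c$ {\em fits} in a surface $S$ if it is the scheme of an embedding of $D$ in $S$, not necessarily cellular.
In that case $S$ arises from $S(c)$ by adding handles and crosscaps in the faces.
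This gives the following.

\begin{remark}\label{re:fits}
A scheme $c$ fits in $S$ if and only if $S$ is a connected sum of $S(c)$ and some surface.
Suppose that this holds and that $S$ has Euler genus $g$. Then:
\begin{enumerate}[\;\;\;(1)]
\item $g(c)\leq g$, with equality only if $S(c)$ is homeomorphic to $S$;
\item if $S$ is orientable, then so is $S(c)$;
\item every scheme that fits in $S(c)$ fits in $S$.
\end{enumerate}
\end{remark}

The {\em distance} between two schemes of $D$ is $d(c,c'):=|c-c'|$. This is a metric.

\begin{remark}\label{re:redraw}
If two embeddings of $D$ in the same surface agree on all but $p$ wedges, then their schemes are at distance at most $3p$.
\end{remark}
\begin{proof}
At most $2p$ corners of the first scheme contain a flag of a moved wedge.
Any other corner survives unless a moved wedge is placed in its gap.
\end{proof}

\subsection{Filling corners}

Let $D$ have $m\geq2$ pins, and let $\kappa$ be a corner of one of its schemes.
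Add to $D$ a small sector filling the gap of $\kappa$.
If the joint has degree at least two, this merges two wedges into one.
If it has degree one, it becomes an interior point of a plate.
Should a boundary circle without pins appear, it bounds what is left of a face of length one, and we cap it with a disc.
The result is a complex $D/\kappa$ with $m-1$ pins, which depends only on $D$ and $\kappa$.
Its flags are those of $D$ other than the two in $\kappa$.
Since the whole operation can be performed inside $S(c)$ for any scheme $c$ containing $\kappa$, we have the following.

\begin{remark}\label{re:fill}
The map $c\mapsto c-\{\kappa\}$ is a bijection from the schemes of $D$ containing $\kappa$ to the schemes of $D/\kappa$.
It preserves distances and the surface $S(c)$.
\end{remark}

Filling will play the part that $\Delta$-reductions play in~\cite{GPW}.

\subsection{Flips and templates}

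Given a graph $G$, thicken each edge to a disc that has this edge as a diameter and its two ends as pins.
We obtain a complex with $2|E(G)|$ pins, whose joints are the vertices of $G$.
Its schemes are the {\em schemes of $G$}.
Every embedding of $G$ extends to this complex, and the resulting scheme is unique up to reflecting some of the discs in their diameters.
Two cellular embeddings are equivalent exactly when they have a scheme in common.
Two embeddings are related by a {\em $k$-flip} if they have schemes at distance at most $k$.

A {\em template} for a surface $S$ is a triple $(D,c,c')$, where $c$ and $c'$ are schemes of a complex $D$ and both $S(c)$ and $S(c')$ are homeomorphic to $S$.
Its {\em size} is the number of pins.
Any graph drawn in $D$, with a vertex at every joint, inherits two embeddings in $S$, and we say that they {\em arise} from the template.
Thus a template is one re-embedding operation, in which the contents of the plates are arbitrary and are carried along unchanged.

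\begin{remark}\label{re:template}
If two inequivalent cellular embeddings in $S$ are related by a $k$-flip, then they arise from a template of size at most $k$.
For given $S$ and $k$ there are only finitely many such templates, up to homeomorphism.
\end{remark}
\begin{proof}
For the first assertion, fill all the corners common to the two schemes.
For the second, there are at most $k$ plates, and each is a subsurface of $S$ with at most $k$ boundary circles.
\end{proof}

\section{Flexibility in a fixed surface}\label{sec:statements}

We now state the results.
The first compares two arbitrary embeddings of a graph, possibly in different surfaces.
The second, which is derived from it, is our answer to the Flexibility Problem.

\subsection{Local flips}

Up to flips of constant size, none of which leaves the current surface, two embeddings differ in a number of corners that is linear in the genus.

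\begin{theorem}\label{thm:local}
There is an absolute constant $C$ with the following property.
For any two schemes $c$ and $c'$ of a graph $G$ there are sequences of schemes $c=c_0,\ldots,c_n$ and $c'=c'_0,\ldots,c'_n$, with $n\leq2|E(G)|$, such that:
\begin{enumerate}[\;\;\;(1)]
\item $c_i$ fits in $S(c_{i-1})$ and $c'_i$ fits in $S(c'_{i-1})$, for $1\leq i\leq n$;
\item $d(c_{i-1},c_i)\leq C$ and $d(c'_{i-1},c'_i)\leq C$, for $1\leq i\leq n$;
\item $d(c_n,c'_n)\leq C\,(g(c)+g(c')+1)$.
\end{enumerate}
\end{theorem}

\noindent
Section~\ref{sec:local} is devoted to the proof.

\subsection{Cellular embeddings}

\begin{theorem}\label{thm:cellular}
There is an absolute constant $C'$ with the following property.
Let $S$ be a surface of Euler genus $g$ and let $k:=C'(g+1)$.
Any two cellular embeddings of a graph $G$ in $S$ are related by a sequence of $k$-flips, of length at most $4|E(G)|+1$, in which every embedding is a cellular embedding in $S$.
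\end{theorem}

\noindent
This is proved in Section~\ref{sec:cellular}.
Together with Remark~\ref{re:template} it yields the finite list announced in the introduction.

\begin{corollary}\label{co:finite}
Every surface $S$ has a finite set of templates with the following property.
Any two cellular embeddings of a graph in $S$ are joined, up to equivalence, by a sequence of cellular embeddings in which every two consecutive terms arise from a template in the set.
\end{corollary}

There is also an algorithmic consequence.
Enumeration algorithms for $3$-connected cubic planar graphs, in surfaces of Euler genus at most two, appear in~\cite{Enami}.

\begin{corollary}
Fix a surface $S$.
Given a graph $G$ with one cellular embedding in $S$, all its inequivalent cellular embeddings in $S$ can be listed with polynomial delay.
\end{corollary}
\begin{proof}
With $k$ as in Theorem~\ref{thm:cellular}, there are polynomially many schemes within distance $k$ of a given one, and the surface of each can be computed in polynomial time.
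An equivalence class has at most two signed rotation systems that are positive on a fixed spanning tree, so it has an easily computed canonical name.
Run a breadth-first search along $k$-flips, keeping the names already seen in a search tree, and output each class when it is processed.
\end{proof}

\subsection{The size of the flips}

The linear bounds in both theorems are of the right order.

\begin{proposition}\label{pr:lower}
For infinitely many $g$ there is a graph that has exactly three inequivalent cellular embeddings in the orientable surface of Euler genus $g$, no two of which are related by a $k$-flip with $k<3(g-2)$.
\end{proposition}
\begin{proof}
Let $W$ be the Coxeter group with generators $s_1,\ldots,s_4$ and relations $s_i^2=(s_is_j)^3=1$ for $i\neq j$.
Any two reduced words for the same element of $W$ are related by substitutions $s_is_js_i\to s_js_is_j$ \cite[Theorem~3.3.1]{BB}.
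Hence its Cayley graph, which is bipartite, has no $4$-cycles, and its $6$-cycles are precisely the cycles that use only two generators.
The group $W$ is infinite, finitely generated and linear~\cite{BB}, so it is residually finite by Mal'cev's theorem~\cite{Malcev}.
It therefore has normal subgroups of arbitrarily large finite index whose non-identity elements all have even length greater than six.
Let $G$ be the Cayley graph of such a quotient, with $n$ vertices and with edges colored by the generators.
Then $G$ is $4$-regular and bipartite, it has girth six, and its $6$-cycles are its two-colored cycles.

Up to reversal, the four colors have three cyclic orders.
Use one of them clockwise on one side of the bipartition and counterclockwise on the other.
The faces of this orientable embedding are $2n/3$ hexagons, so its Euler genus is $g=n/3+2$.
In any cellular embedding of $G$ in the same surface the faces have average length six, so they are all two-colored hexagons.
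The two faces at an edge then determine the cyclic order of the colors at both of its ends, up to reversal.
So this order is the same at all vertices, and the embedding is one of our three.
Any two of the three differ in a corner at each of the $n=3(g-2)$ vertices.
\end{proof}

\section{Curve systems}\label{sec:curves}

The two lemmas of this section are variants of standard facts: a large family of disjoint curves falls into few homotopy classes, and few disjoint subsurfaces can be non-planar (see \cite{MM} and \cite[Chapter~4]{MT}).
We prove them in the form required in Section~\ref{sec:local}.
Throughout, $S$ is a surface of Euler genus $g$.
From now on the constants implied by $O(\cdot)$ are absolute; in particular, they do not depend on the parameter $p$ introduced below.

\subsection{Caps and strips}

Let $D$ be a complex with $m$ pins embedded in $S$.
A {\em curve system} consists of a set $X$ of joints and a finite family $\Lambda$ of curves avoiding the interiors of the plates, of one of two kinds:
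\begin{enumerate}[\;\;\;(a)]
\item {\em closed}: $X=\emptyset$, and the members of $\Lambda$ are pairwise disjoint simple closed curves;
\item {\em based}: $X\neq\emptyset$, and the members of $\Lambda$ are simple arcs with both ends in $X$ (the ends may coincide), whose interiors are disjoint from $X$ and from each other.
\end{enumerate}
A {\em cap} is a closed disc which is bounded by a member of $\Lambda$ and whose interior avoids $X$ and all members of $\Lambda$.

In a closed system, a {\em strip} is an embedded annulus $S^1\times[1,5]$ in which each curve $\lambda_i:=S^1\times\{i\}$, for $i=1,\ldots,5$, belongs to $\Lambda$.
In a based system, a {\em strip} is the image of $[0,1]\times[1,5]$ under a map that collapses each of $\{0\}\times[1,5]$ and $\{1\}\times[1,5]$ to a point of $X$, embeds the rest in $S-X$, and takes each $[0,1]\times\{i\}$ to a member $\lambda_i$ of $\Lambda$.
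Such a strip is thus a disc with two marked boundary points, its {\em poles}, except that the poles may lie at the same joint.
For a strip $A$ of either kind, $A[i,j]$ is the closed part of $A$ between $\lambda_i$ and $\lambda_j$.
Strips are called {\em disjoint} if they meet only in $X$.

A plate either lies in a given cap or strip, or avoids its interior.
The {\em weight} of a subset of $S$ is the sum of the degrees of the plates it contains.
Given a positive integer $p$, we call the subset {\em light} if its weight is at most $p$.

\begin{lemma}\label{le:count}
Suppose that a curve system has no light cap, and that every family of disjoint light strips has at most $q$ members.
Then
\[|\Lambda|=O(m/p+g+|X|+q+1).\]
\end{lemma}
\begin{proof}
A closed system has at most $g$ one-sided curves.
None of them lies in a disc or an annulus, so we may discard them.
Let $N:=|\Lambda|$, which we may assume to be positive; every member now has two sides.
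Let $n$ be the number of caps.
Distinct caps have disjoint interiors, so $n\leq m/p$.

A {\em region} is a component of $S-X-\bigcup\Lambda$.
Let $s(R)$ be the number of sides of members of $\Lambda$ that border the region $R$.
Call $R$ a {\em band} if $s(R)=2$ and $R$ is an open annulus (in a closed system) or an open disc (in a based system).
Call a side {\em loose} if it does not border a band.
We first show that there are at most $4n+6(g+|X|)$ loose sides.

In a closed system, $\sum_R\chi(R)=2-g$.
The regions with $\chi(R)>0$ are the interiors of the caps.
Those with $\chi(R)=0$ are the bands and at most $g$ M\"obius strips, each of the latter having one side.
All other regions satisfy $s(R)\leq2-\chi(R)\leq3|\chi(R)|$, and the sum of $|\chi(R)|$ over them is at most $n+g$.
So at most $n+g+3(n+g)$ sides are loose.

In a based system, $\sum_R\chi(R)=2-g-|X|+N$, and hence
\[\sum_R\bigl(\chi(R)-s(R)/2\bigr)=2-g-|X|.\]
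A cap contributes $1/2$ to this sum, a band contributes $0$, and any other region contributes at most $-s(R)/6$.
So at most $n+6(n/2+g+|X|)$ sides are loose.

Now form a graph with vertex set $\Lambda$, in which each band is an edge joining the members that border it.
Its components are paths and cycles.
The members and bands of a cycle form an open and closed subset of the connected space $S-X$, so a cycle must be the only component.
Each path accounts for two loose sides.
Thus the number of components is $t\leq1+2n+3(g+|X|)$.
Dividing each component into groups of five consecutive members, with at most four left over, we obtain at least $(N-4t)/5$ disjoint strips.
At most $q$ of them are light and at most $m/p$ are not.
Therefore $N\leq4t+5(q+m/p)$.
\end{proof}

\subsection{Planar subsurfaces}

A compact $2$-manifold with boundary, not necessarily connected, is {\em planar} if it embeds in the sphere.

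\begin{lemma}\label{le:planar}
Let $N_1,\ldots,N_r$ be pairwise disjoint compact subsurfaces of $S$, each with non-empty boundary.
\begin{enumerate}[\;\;\;(1)]
\item All but at most $g$ of them are planar.
\item Let $U$ be a union of disjoint closed discs.
Suppose that each $N_i$ is connected and meets $U$ in finitely many disjoint arcs of $\partial N_i$, called its {\em feet}, all on the boundary of one disc of $U$.
Then all but at most $g$ of the $N_i$ are planar and have all their feet on one circle of $\partial N_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) put $U:=\emptyset$.
For each exceptional $N_i$ we find closed curves $\alpha_i\subseteq\inte N_i$ and $\beta_i\subseteq N_i\cup U$ with odd intersection number.
If $N_i$ is not planar, then it contains a handle or a crosscap, which carries such a pair.
If $N_i$ has feet on two boundary circles, let $\alpha_i$ be parallel to one of these circles.
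Let $\beta_i$ consist of an arc in $N_i$ from a foot on that circle to a foot on the other, closed up through the disc of $U$.

For $i\neq j$ the curves $\alpha_i$ and $\beta_j$ are disjoint.
Hence the $\alpha_i$ are linearly independent in $H_1(S;\mathbb Z_2)$, which has dimension $g$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local} - local flips}\label{sec:local}

Since a common corner can be filled and forgotten, it is enough to create a single common corner whenever the complex is large.

\subsection{Reducible pairs}

A pair $(c,c')$ of schemes of a complex is {\em $p$-reducible} if there are schemes $c_1$ and $c_1'$ such that:
\begin{enumerate}[\;\;\;(a)]
\item $c_1$ fits in $S(c)$ and $c'_1$ fits in $S(c')$;
\item $d(c,c_1)\leq3p$ and $d(c',c'_1)\leq3p$;
\item $c_1\cap c'_1\neq\emptyset$.
\end{enumerate}
By Remark~\ref{re:redraw}, this is the case if we can create a common corner by redrawing, in one of the two surfaces, plates of total degree at most $p$.

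\begin{proposition}\label{pr:reducible}
There are absolute constants $p$ and $K\geq2$ such that every pair $(c,c')$ of schemes of a complex with more than $K(g(c)+g(c')+1)$ pins is $p$-reducible.
\end{proposition}

All the lemmas of this section refer to the following setting.
We are given an integer $p\geq2$, a complex $D$ with $m\geq3$ pins, and a pair $(c,c')$ of schemes of $D$ that is {\em not} $p$-reducible.
We write $S:=S(c)$, $S':=S(c')$, $g:=g(c)$, $g':=g(c')$ and
\[\theta:=m/p+g+g'+1,\]
and we regard $D$ as a subspace of both $S$ and $S'$.
The setting is symmetric in $c$ and $c'$.
Note that $c\cap c'=\emptyset$, so no joint has degree one.

\subsection{The proof}

Proposition~\ref{pr:reducible} rests on four lemmas, whose proofs we defer to Section~\ref{sec:lemmaproofs}.
The first says that $c$ has many faces, and the others say that it has few faces of various types.

\begin{lemma}\label{le:many}
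The scheme $c$ has at least $m/6-g$ faces.
\end{lemma}

\begin{lemma}\label{le:two}
For every set $X$ of joints, the number of faces of $c$ having at least two corners at joints in $X$ is $O(\theta+|X|)$.
\end{lemma}

\noindent
The two corners in Lemma~\ref{le:two} may be at the same joint.

\begin{lemma}\label{le:repeat}
Let $f_1,\ldots,f_r$ be distinct faces of $c$ and let $v_1,\ldots,v_r$ be distinct joints, where $f_i$ has at least two corners at $v_i$ for each $i$.
Then $r=O(\theta)$.
\end{lemma}

\begin{lemma}\label{le:simple}
Let $X$ be a set of joints and let $\cF$ be a family of simple faces of $c$, no two of which share a joint outside $X$.
Suppose that either $X=\emptyset$, or every face in $\cF$ has exactly one joint in $X$.
Then $|\cF|=O(\theta+|X|)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition~\ref{pr:reducible}}]
We work in the setting above and choose $p$ at the end.
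Call a face of $c$ {\em short} if its length is less than $12$.
The lengths of the faces sum to $m$, so by Lemma~\ref{le:many} there are at least $m/12-g$ short faces.

Choose a maximal family of pairs $(f_i,v_i)$ as in Lemma~\ref{le:repeat}.
Choose also a maximal family $\cF_1$ of short simple faces, no two of which share a joint.
Let $X_1$ consist of the joints $v_i$ and the joints of the faces in $\cF_1$.
By Lemmas~\ref{le:repeat} and~\ref{le:simple}, $|X_1|=O(\theta)$.
By maximality, every non-simple face has two corners at a joint in $X_1$, and every short simple face has a joint in $X_1$.

Next choose a maximal family $\cF_2$ of short simple faces, each with exactly one joint in $X_1$, no two of which share a joint outside $X_1$.
By Lemma~\ref{le:simple}, $|\cF_2|=O(\theta)$.
Let $X_2$ consist of $X_1$ and the joints of the faces in $\cF_2$, so that $|X_2|=O(\theta)$.
By maximality, every short face not in $\cF_2$ has at least two corners at joints in $X_2$.
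Lemma~\ref{le:two} now shows that there are $O(\theta)$ short faces in all.

Thus, for a positive integer $K_0$ that does not depend on $p$,
\[m/12-g\leq K_0\,(m/p+g+g'+1).\]
With $p:=24K_0$ this gives $m\leq24(K_0+1)(g+g'+1)$.
So we may take $K:=24(K_0+1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:local}}]
Let $C:=\max\{3p,K\}$, with $p$ and $K$ as in Proposition~\ref{pr:reducible}.
We prove the statement for any complex $D$ with $m$ pins, with the bound $n\leq m$, by induction on $m$.
If $m\leq K(g(c)+g(c')+1)$, take $n=0$.
Otherwise the pair is $p$-reducible.
Let $c_1$ and $c'_1$ be as in the definition, and let $\kappa\in c_1\cap c_1'$.
Apply the induction hypothesis to the schemes $c_1-\{\kappa\}$ and $c'_1-\{\kappa\}$ of $D/\kappa$, and add $\kappa$ to every term of the two sequences obtained.
By Remark~\ref{re:fill} these become sequences of schemes of $D$, starting at $c_1$ and $c_1'$, with the same distances and surfaces.
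Prefix them with $c$ and $c'$.
Then (1) and (2) hold, and so does (3), because $g(c_1)\leq g(c)$ and $g(c'_1)\leq g(c')$.
\end{proof}

\subsection{Technical lemmas}

Each of the next three lemmas excludes a configuration that could be redrawn to create a common corner.

\begin{lemma}\label{le:pendant}
There is no light closed disc $\Delta\subseteq S$ such that $\partial\Delta\cap D$ is a single joint $v$ having wedges both inside and outside $\Delta$.
\end{lemma}
\begin{proof}
Suppose that there is.
Then $c$ has a corner $\{x,y\}$ at $v$ with $x$ inside $\Delta$ and $y$ outside.
The plates in $\Delta$ meet the other plates only at $v$.
Erase them from $S'$, and draw a small copy of $\Delta$ at $v$, in the gap next to $y$.
After a reflection of this copy if necessary, $\{x,y\}$ is a corner of the new embedding.
So $(c,c')$ is $p$-reducible, a contradiction.
\end{proof}

\begin{lemma}\label{le:cap}
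The boundary of a simple face of $c$ does not bound a light closed disc in $S'$.
\end{lemma}
\begin{proof}
Suppose that $f$ is a simple face of $c$ and that $\lambda:=\partial f$ bounds a light disc $\Delta\subseteq S'$.
Take a homeomorphism from $\Delta$ to the closure of $f$ that is the identity on $\lambda$.
Use it to redraw, in $S$, the plates that lie in $\Delta$.
These plates meet the others only in $\lambda$, and $f$ was empty, so the result is an embedding of $D$ in $S$.

Let $\{x,y\}$ be a corner of $f$, at a joint $v$.
The sector of $\Delta$ at $v$ is bounded by $x$ and $y$.
If this sector were a single wedge, then the two flags of one pin would form a corner of $c$, and $v$ would have degree one.
Hence the sector contains a gap of $c'$, and this gap is reproduced in the new embedding.
So $(c,c')$ is $p$-reducible, a contradiction.
\end{proof}

For the third lemma, let $A$ be a strip in $S'$ whose curves $\lambda_1,\ldots,\lambda_5$ lie in $D$.
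In the based case, assume that both poles are at the same joint $a$.
A {\em model} for $A[i,j]$ is an embedding of $D\cap A[i,j]$ in a space $B$ of the following form.
\begin{enumerate}[\;\;\;(a)]
\item In the closed case $B$ is an annulus, and $\lambda_i$ and $\lambda_j$ are mapped onto its two boundary circles.
\item In the based case $B$ is a disc with two boundary points, its poles, identified.
The joint $a$ is mapped to the identified point, and $\lambda_i$ and $\lambda_j$ are mapped onto the two boundary arcs between the poles.
\end{enumerate}
In (b) the wedges at $a$ need not be divided between the poles as they are in $A$.
In other words, $a$ may be split in two different ways, as in the split-templates of~\cite{GPW}.
A model is {\em useful} if it has a gap bounded by two flags that form a corner of $c$.

\begin{lemma}\label{le:models}
If $A$ is light, then $A[1,3]$ and $A[3,5]$ do not both have useful models.
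\end{lemma}
\begin{proof}
Direct $\lambda_1,\ldots,\lambda_5$ so that they are parallel in $A$.
Call a model for $A[i,j]$ {\em straight} if $\lambda_i$ and $\lambda_j$ are also parallel in $B$.
This means that they are homotopic as directed curves in case (a), and that they start at the same pole in case (b).
For a straight model there is a homeomorphism from $B$ to $A[i,j]$ that is the identity on $\lambda_i\cup\lambda_j$.
With it we can redraw the plates in $A[i,j]$ inside $S'$, leaving all other plates in place.
If the model is useful, this creates a corner of $c$.
As $A$ is light and $(c,c')$ is not $p$-reducible, no useful model is straight.

Suppose now that $A[1,3]$ and $A[3,5]$ have useful models.
Gluing them along $\lambda_3$ gives a useful model for $A[1,5]$.
In it both $\lambda_1$ and $\lambda_5$ run opposite to $\lambda_3$, since neither of the two given models is straight.
So the glued model is straight, a contradiction.
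\end{proof}

\subsection{Proofs of Lemmas~\ref{le:many}, \ref{le:two}, \ref{le:repeat} and~\ref{le:simple}}\label{sec:lemmaproofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{le:many}}]
No plate is a disc of degree one, since a slightly larger disc would contradict Lemma~\ref{le:pendant}.
Suppose that a plate $P$ is a disc of degree two and has a pin at a joint $v$ of degree two.
As $D$ is connected and $m\geq3$, the other pin at $v$ is not on $P$.
There are only two possibilities for the set of corners at $v$, and reflecting $P$ with its pins fixed exchanges them.
This makes $(c,c')$ $p$-reducible, so there is no such plate.

Give a pin on a plate $P$ and at a joint $v$ the charge $\chi(P)/\deg(P)+1/\deg(v)$.
We have $\deg(v)\geq2$, and $\chi(P)\leq0$ unless $P$ is a disc.
By the previous paragraph every charge is at most $1/2+1/3=5/6$.
The total charge is $\chi(D)+m$, so $\chi(D)\leq-m/6$.
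The number of faces is $\chi(S)-\chi(D)\geq2-g+m/6$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{le:two}}]
We may assume that $X\neq\emptyset$.
In each of the faces concerned, draw an arc that ends in two different gaps at joints in $X$.
These arcs form a based curve system in $S$.
The arc bounding a cap has wedges on both sides at its joint, so by Lemma~\ref{le:pendant} no cap is light.
By Lemma~\ref{le:count} it suffices to show that no strip is light.

Suppose that $A$ is a light strip, with poles at $a$ and $b$.
Let $Z$ be the union of the plates in $A$; it meets the other plates only in $\{a,b\}$.
The face $f$ in which $\lambda_2$ was drawn avoids $\lambda_1\cup\lambda_5$, so it lies in $A$.
Hence $\partial f\subseteq Z$, and the gaps of $f$ lie in $A$.

We choose an arc $Q$ from $a$ to $b$ in $S'$.
If $a\neq b$, let $Q$ be an arc in the connected set $\partial f$.
If $a=b$, let $Q$ be a small loop in a gap at $a$.
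In both cases $Q$ meets the plates outside $Z$ at most in its ends.
Erase the plates of $Z$ from $S'$, and draw a thin copy of $A$ along $Q$, with its poles at $a$ and $b$.
The corners of $f$ are corners of this new embedding, so $(c,c')$ is $p$-reducible, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{le:repeat}}]
For each $i$, draw a simple closed curve in $f_i\cup\{v_i\}$ that passes through two different gaps at $v_i$.
These curves form a closed curve system in $S$, and by Lemma~\ref{le:pendant} no cap is light.

Let $A$ be a light strip and let $Z_A:=D\cap A$.
Let $u_j$ be the joint on the curve $\lambda_j$ of $A$, so that $Z_A\cap\partial A=\{u_1,u_5\}$.
Suppose that a regular neighborhood of $Z_A$ in $S'$ is planar, and embed it in the sphere.
Remove the interiors of two small disjoint discs, which meet $Z_A$ only in the boundary points $u_1$ and $u_5$ respectively.
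Map the remaining annulus homeomorphically onto $A$, taking $u_1$ and $u_5$ to their positions in $S$.
This redraws the plates in $A$.
All the wedges at $u_3$ belong to $Z_A$, so the corners at $u_3$ are now those of $c'$.
Thus $(c,c')$ is $p$-reducible, a contradiction.

So for every light strip $A$ the set $Z_A$ has a non-planar regular neighborhood in $S'$.
Disjoint strips give disjoint sets $Z_A$, and by Lemma~\ref{le:planar}(1) there are at most $g'$ of these.
Now apply Lemma~\ref{le:count} with $q=g'$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{le:simple}}]
The boundaries of the faces in $\cF$ are simple closed curves in $D$ that avoid the interiors of the plates and meet each other only in $X$.
We view them in the other surface $S'$.
There they form a curve system, which is closed if $X=\emptyset$ and based otherwise.
By Lemma~\ref{le:cap} no cap is light.

Let $\cA$ be a family of disjoint light strips.
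We will show that $A[1,3]$ has a useful model for all but $O(\theta+|X|)$ strips $A\in\cA$.
The same argument applies to $A[3,5]$.
Lemma~\ref{le:models} then gives $|\cA|=O(\theta+|X|)$, and the result follows from Lemma~\ref{le:count}.
For $A\in\cA$, put $Z_A:=D\cap A[1,3]$.
When a particular strip is under discussion, $f_i$ denotes the face in $\cF$ bounded by its curve $\lambda_i$.

\medskip
\textbf{Case 1:} $X=\emptyset$.
Let $N_A$ be a regular neighborhood of $Z_A$ in $S-f_1-f_3$.
These neighborhoods can be chosen pairwise disjoint, so by Lemma~\ref{le:planar}(1) all but at most $g$ of them are planar.
Suppose that $N_A$ is planar.
The curves $\lambda_1$ and $\lambda_3$ are two of its boundary circles.
Cap the other circles with discs and, if there are several components, take their connected sum at points off $Z_A$.
The result is an annulus, and it is a model for $A[1,3]$.
A joint on $\lambda_2$ is interior to $A[1,3]$, so all its wedges lie in $Z_A$, and in the model they are arranged as in $S$.
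Hence the model is useful.

\medskip
\textbf{Case 2:} $X\neq\emptyset$.
Each strip has both its poles at a single joint $a\in X$.
By Lemma~\ref{le:two}, with the roles of $c$ and $c'$ exchanged, only $O(\theta+|X|)$ strips in $\cA$ contain a face of $c'$ with two corners at joints in $X$.
Remove these strips from $\cA$.

\begin{claim}\label{cl:connected}
For every remaining strip $A$, the set $Z_A-\{a\}$ is connected.
\end{claim}
\begin{proof}
Turning about either pole from $\lambda_1$ to $\lambda_3$, we cross a sequence of wedges and gaps.
Each of these gaps belongs to a face of $c'$ that lies in $A[1,3]$ and has no other corner at $a$.
The boundary of that face joins the two flags of the gap within $Z_A-\{a\}$.
So one component of $Z_A-\{a\}$ contains $\lambda_1-\{a\}$ and $\lambda_3-\{a\}$ and meets every wedge of $Z_A$ at $a$.
Any other component would be a component of $D-\{a\}$ with no wedge at $a$, which is impossible as $D$ is connected.
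\end{proof}

We now pass to $S$.
Let $U$ be a union of small disjoint discs around the joints in $X$, each meeting $D$ in the tips of the wedges at its joint.
Let $Y_A:=Z_A-\inte U$ and $P_i:=\lambda_i-\inte U$.
The sets $Y_A$ are pairwise disjoint, and they are connected by Claim~\ref{cl:connected}.
Let $N_A$ be a regular neighborhood of $Y_A$ in $S-\inte U-f_1-f_3$, these neighborhoods being pairwise disjoint.
The feet of $N_A$ all lie on the disc around $a$.
By Lemma~\ref{le:planar}(2), the next claim applies to all but at most $g$ of the strips, and so it completes the proof.

\begin{claim}
If $N_A$ is planar and has all its feet on one boundary circle $\Gamma$, then $A[1,3]$ has a useful model.
\end{claim}
\begin{proof}
Cap the other boundary circles of $N_A$, to obtain a disc bounded by $\Gamma$.
The disjoint arcs $P_1$ and $P_3$ lie in $\partial N_A$ and end at feet, so they lie in $\Gamma$.
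Removing their interiors from $\Gamma$ leaves two disjoint arcs $J$ and $J'$, which together contain all the feet.
Attach a cone over $J$ and a cone over $J'$, and take the two apices as poles.
The result is a disc whose boundary consists of two arcs between the poles, one through $P_1$ and the other through $P_3$.
The set $Z_A\cap U$ is the cone with apex $a$ over $Y_A\cap\partial U$.
Hence, once the poles are identified, we have a model for $A[1,3]$.

Let $\{x,y\}$ be the corner of $f_2$ at $a$.
The flags $x$ and $y$ meet $\partial U$ in the two ends of $P_2$.
As $f_2$ is disjoint from $D$, the part of $N_A$ in $f_2$ is a thin collar of $P_2$.
So the ends of $P_2$ are joined by an arc $I$ of $\partial N_A$ whose interior lies in $f_2$.
This arc lies in $\Gamma$ and avoids $P_1\cup P_3$, so it is contained in $J$ or in $J'$.
It meets $Y_A$ only in its ends.
The cone over $I$ is therefore a gap bounded by $x$ and $y$, and the model is useful.
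\end{proof}

\noindent
This finishes Case 2.
\end{proof}

\section{Proof of Theorem~\ref{thm:cellular} - cellular embeddings}\label{sec:cellular}

The steps of Theorem~\ref{thm:local} may lower the genus.
We restore it by a quantitative form of the interpolation arguments of Duke~\cite{Duke} and Stahl~\cite{Stahl}.

\begin{lemma}\label{le:restore}
Let $G$ have a cellular embedding in a surface $S$ of Euler genus $g$, and let $c$ be a scheme of $G$ that fits in $S$.
Then there is a scheme $\hat c$ of $G$ such that $S(\hat c)$ is homeomorphic to $S$ and $d(c,\hat c)\leq18g$.
\end{lemma}
\begin{proof}
By Remark~\ref{re:fits}(1) we may assume that $g(c)<g$.

\medskip
\textbf{Case 1:} $S$ is non-orientable.
By Euler's formula, a scheme of Euler genus less than $g$ has more faces than a cellular embedding in $S$.
So it has at least two faces, and some edge $e$ has different faces on its two sides.
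Twist $e$, that is, exchange the two flags of one of its pins.
This changes at most two corners and merges the two faces, so it raises the Euler genus by one.
The new surface is non-orientable, because the boundary walk of either old face uses $e$ exactly once and now reverses orientation.
After $g-g(c)$ such steps we reach the required scheme.

\medskip
\textbf{Case 2:} $S$ is orientable.
Then so is $S(c)$, and $c$ is given by a rotation system $\rho$.
Let $\pi$ be the rotation system of a cellular embedding in $S$.
From that embedding, delete edges that separate two faces until one face remains, and then repeatedly delete vertices of degree one.
We obtain a subgraph $H$, cellularly embedded in $S$ with one face, of minimum degree at least two.
By Euler's formula, $\sum_v(\deg_H(v)-2)=2g-2$.
Hence fewer than $6g$ half-edges of $H$ are at vertices of degree at least three in $H$.

Starting from $\rho$, move these half-edges one at a time, each to a new place in the rotation at its vertex, so that in the end the rotation system agrees with $\pi$ on $H$.
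The final embedding has Euler genus at least $g$, since its restriction to $H$ has Euler genus $g$.
A non-trivial move changes three corners.
It multiplies the permutation whose cycles are the faces by a $3$-cycle, so it changes the Euler genus by $0$ or $\pm2$.
As $g(c)$ and $g$ are even, some embedding along the way has Euler genus exactly $g$.
This embedding is orientable, and its scheme is within distance $18g$ of $c$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cellular}}]
Let $c$ and $c'$ be schemes of the two embeddings.
Theorem~\ref{thm:local} gives a sequence
\[c=c_0,\ldots,c_n,c'_n,\ldots,c'_0=c'\]
with at most $4|E(G)|+1$ steps, in which consecutive terms are at distance at most $C(2g+1)$.
By Remark~\ref{re:fits}(3), every term fits in $S$.
Replace each term other than the first and the last by a scheme provided by Lemma~\ref{le:restore}.
All the terms now describe cellular embeddings in $S$, and consecutive ones are at distance at most $C(2g+1)+36g$.
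So the theorem holds with $C':=2C+36$.
\end{proof}

\end{document}
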